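\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\fl}{\mathfrak{l}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{exa}{Example}
\numberwithin{equation}{section}

\begin{document}

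\title[The index and chiral statistics on metric graphs]{The index of quantum graph
Laplacians and chiral random matrix statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues closest to zero of Laplacians on large metric graphs with
random magnetic fluxes. The graph, its edge lengths and its self-adjoint vertex
conditions are deterministic. We assume that the scattering amplitudes at zero energy
are polynomially small and that the classical dynamics has a spectral gap. In the
first part of the paper the edges are closed one at a time, and the scattering states
are shown to become Gaussian. In the second part we deduce that the zero-energy
scattering matrix is asymptotically uniform on a Grassmannian selected by the index
$\nu$ of the Dirac operator. As a consequence, the number of zero modes is the
smallest one permitted by the index theorem, and the non-zero eigenvalues closest to
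zero converge to the Bessel process of order $|\nu|$, as predicted by chiral random
matrix theory. Robin conditions enter only through an effective length. When this
length is negative, these eigenvalues are negative and obey the same law.
\end{abstract}

\maketitle

\section{Introduction}
An index theorem counts zero modes of a Dirac operator in terms of topological data.
In gauge theory the index is believed to govern the neighbouring non-zero eigenvalues
as well. Shuryak and Verbaarschot \cite{SV,V} predicted that in a random gauge field
of topological charge $\nu$ these eigenvalues, in units of their mean spacing, are
distributed like the smallest singular values of a large $N\times(N+|\nu|)$ Gaussian
matrix. For complex entries the squared singular values tend to the determinantal
point process on $(0,\infty)$ with kernel
\begin{equation}\label{bessel}
\frac{\mathrm{J}_{|\nu|}(\sqrt{x})\,\sqrt{y}\,\mathrm{J}'_{|\nu|}(\sqrt{y})
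-\mathrm{J}_{|\nu|}(\sqrt{y})\,\sqrt{x}\,\mathrm{J}'_{|\nu|}(\sqrt{x})}{2(x-y)} .
\end{equation}
This is the Bessel process of order $|\nu|$. We denote its points by
$\zeta_1^2<\zeta_2^2<\dots$, with $\zeta_j>0$.

On a compact metric graph the index is known explicitly. Fulling, Kuchment and Wilson
\cite{FKW} computed it for scale-invariant vertex conditions, and Post \cite{Post}
included Robin conditions for which the Laplacian factorises in a Hilbert space.
Bolte, Egger and Steiner \cite{BES} reached all self-adjoint conditions by working in
a Kre\u{\i}n space. Their result is
\begin{equation}\label{index}
\nu:=\Ind(D)=\tfrac12\tr\mathfrak{S}_0 ,
\end{equation}
where $\mathfrak{S}_0$ is the vertex scattering matrix at zero energy. They also
related $\nu$ to the zero-mode term of the trace formula. The influence of $\nu$ on
the non-zero spectrum is not addressed in these works.

Quantum graphs were proposed by Kottos and Smilansky \cite{KS} as a testing ground
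for the conjecture \cite{BGS} that chaotic systems have random matrix spectral
statistics. Tanner \cite{Tanner} suggested a spectral gap of the classical dynamics
as the relevant condition, and supersymmetric calculations support this
\cite{GA,PW}. Gnutzmann and Seif \cite{GS} extended the conjecture to systems with a
spectral mirror symmetry, including the chiral classes. They gave numerical and
semiclassical evidence for star graphs of index zero. These arguments are not proofs,
see the survey \cite{BG}. Rigorous results of Maltsev and Osman \cite{MO} concern
mesoscopic scales, and require either the graph or the vertex conditions to be
random. On the scale of single eigenvalues, universality is known for matrices with
independent entries, at the hard edge in particular by \cite{TV,CL}, and in the bulk
for random regular graphs \cite{HHW}.

Our aim is to prove the chiral prediction, for every index, on deterministic graphs
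with deterministic vertex conditions. The only randomness is that of the gauge field:
each of the $B$ edges carries an independent, uniformly distributed flux. We assume
that the entries of $\mathfrak{S}_0$ are at most $B^{-\delta}$ for some $\delta>0$,
that the classical dynamics has a gap of size $B^{-o(1)}$, and that the length scales
do not degenerate (Definition~\ref{adm}). Let $\lambda_1,\lambda_2,\dots$ be the
non-zero Laplace eigenvalues, ordered by modulus. We shall show that
\begin{equation}\label{main}
\bigl(\mc{L}\mc{L}'\lambda_j\bigr)_{j\geq1}\ \longrightarrow\
\bigl(\zeta_j^2\bigr)_{j\geq1}\quad\text{in distribution},\qquad
\mc{L}'=\mc{L}-2\tr L^{-1},
\end{equation}
as $B\to\infty$. Here $\mc{L}$ is the total length and $L$ is the Robin part of the
vertex conditions, inverted on its range. Thus the integer \eqref{index} is the only
parameter of the limit, and $|\nu|$ can be read off from the statistics of the
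non-zero spectrum. The length $\mc{L}'$ may be negative. In that case, which belongs
to the indefinite setting of \cite{BES}, \eqref{main} describes negative eigenvalues.
We also prove that there are no zero modes beyond those forced by \eqref{index}, and
that these are Gaussian random waves. We are not aware of an earlier proof of chiral
random matrix statistics on quantum graphs. Graphs of bounded degree, Kirchhoff
conditions and the time-reversal invariant classes are not covered.

The proof starts from a graph with all edges cut open and closes them in random
order. Each step is an instance of the star product of scattering matrices
\cite{KoSch}, and is related to Neretin's projections between unitary groups
\cite{Ner}. Controlling a random elimination by matrix martingales is an idea that we
take from Kyng and Sachdeva \cite{KySa}; the number of open edges plays the role of
the spectral parameter in the flow method of \cite{vSW}. Small singular values are
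recovered from a random submatrix of an inverse, following Tao and Vu \cite{TV},
cf.\ also \cite{BO}. The two main additional ingredients are a bound on the growth of
tensors under the closing of edges, and the observation that Gaussian scattering
states, together with the invariance under shifts of the fluxes, force a full unitary
symmetry. This symmetry identifies the limit, so that we need neither Dyson Brownian
motion nor a characterisation by loop equations as in \cite{BH}.

The paper is organised as follows. Section~\ref{s2} introduces the model and our
assumptions, and Section~\ref{s3} the algebra of closing edges. In Section~\ref{s4}
we bound the scattering amplitudes, and in Section~\ref{s5} we prove that scattering
states are Gaussian. This is applied to zero modes in Section~\ref{s6}. The law of
the zero-energy scattering matrix and the Bessel limit are obtained in
Section~\ref{s7}. Finally, in Section~\ref{s8} we pass to the Laplacian and prove the
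main result, Theorem~\ref{thm}.

\section{Metric graphs and magnetic Laplacians}\label{s2}
Let $\Gamma$ be a compact metric graph with $B$ edges of lengths $l_e$, and let
$\mc{L}=\sum_el_e$. We denote the set of the $2B$ edge ends by $\mc{A}$, and the end
opposite to $a$ by $\bar a$. On $\C^{\mc{A}}$, with standard basis $(\ev_a)$, we use
the flip $F\ev_a=\ev_{\bar a}$, the projector $D_e$ onto the two ends of $e$, and the
matrix $\fl=\sum_el_eD_e$. We write $X_{ee}=D_eXD_e$. The symbol $\|\cdot\|$ is the
operator norm for matrices and the Euclidean norm for vectors and tensors, and
$\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Given fluxes $\theta=(\theta_e)$, the Laplacian acts on the edge $e$ as
$-\nabla^2$, where $\nabla=\mathrm{d}/\mathrm{d}x-\ui\theta_e/l_e$. For a function on
$\Gamma$ let $x,y\in\C^{\mc{A}}$ be the vectors of its boundary values and of its
inward covariant derivatives. The self-adjoint realisations $-\Delta$ are given by
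\begin{equation}\label{vc}
(P+L)x+P^\perp y=0,
\end{equation}
where $P$ is an orthogonal projector and $L=P^\perp LP^\perp$ is hermitian
\cite{Kuch}. The conditions are local if $P$ and $L$ only couple edge ends at a
common vertex. Inverses of singular hermitian matrices will always be taken on the
range, and set to zero on the kernel. With $Q=P+P_{\ran L}$ we put
\[
S:=\mathfrak{S}_0=Q^\perp-Q,\qquad Q_\pm:=\tfrac12(1\pm S),\qquad
\nu=\tfrac12\tr S,\qquad \mc{L}'=\mc{L}-2\tr L^{-1}.
\]
Then \eqref{vc} is equivalent to
\begin{equation}\label{vc2}
Q_+y=0,\qquad Q_-x=-L^{-1}y .
\end{equation}
The fluxes enter through a second hermitian unitary matrix,
\[
J=\bigoplus_eJ_e,\qquad
J_e=\begin{pmatrix}0&\ue^{-\ui\theta_e}\\ \ue^{\ui\theta_e}&0\end{pmatrix},\qquad
J_\pm:=\tfrac12(1\pm J).
\]
The relative position of $S$ and $J$ is described by the two-subspace theorem.

\begin{lemma}[\cite{Halmos}]\label{two}
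Let $H:=S-J$ and $\mc{N}_\pm:=\ran Q_\pm\cap\ran J_\pm$. Then $\C^{\mc{A}}$ is the
orthogonal sum of $\ker H=\mc{N}_+\oplus\mc{N}_-$, of $\ker(S+J)$, and of invariant
planes on which
\[
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}\cos\phi_j&\sin\phi_j\\ \sin\phi_j&-\cos\phi_j\end{pmatrix},\qquad
0<\phi_1\leq\phi_2\leq\dots<\pi .
\]
\end{lemma}

We put $\phi_j=\pi$ if there are fewer than $j$ planes. On the $j$-th plane,
\begin{equation}\label{Hinv}
H^{-1}=\frac12\begin{pmatrix}1&-\cot(\phi_j/2)\\-\cot(\phi_j/2)&-1\end{pmatrix},
\end{equation}
and the same formula holds, up to signs, in an eigenbasis of $J$. Counting dimensions
gives $\dim\mc{N}_+-\dim\mc{N}_-=\nu$. This is the index theorem \eqref{index}: once
the fluxes are gauged into the vertex conditions, $\mc{N}_\pm$ represent the kernels
of the two momentum operators of \cite{BES}.

The matrix $T=(|S_{ab}|^2)$ is symmetric and stochastic, and $FT$ is the transition
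matrix of the classical motion on $\Gamma$.

\begin{defn}\label{adm}
A sequence of graphs without loops or multiple edges, with local vertex conditions
and $B\to\infty$, is \emph{admissible with index $\nu$} if there are constants
$0<\delta\leq\frac12$ and $C$ such that:
\begin{enumerate}
\item[(A1)] $\tr S=2\nu$, and $|S_{ab}|\leq B^{-\delta}$ for all $a,b\in\mc{A}$;
\item[(A2)] $\|(1-FT)x\|\geq\gamma\|x\|$ for all $x$ orthogonal to the constants,
where $1\geq\gamma=B^{-o(1)}$;
\item[(A3)] $l_e\leq C$, $\|L^{-1}\|\leq C$, $\mc{L}\geq B/C$ and $|\mc{L}'|\geq B/C$.
\end{enumerate}
\end{defn}

\begin{exa}
Take $d$-regular graphs, where $d\geq B^{3\delta}$ is a prime with $d\equiv1$ mod $4$,
whose normalised adjacency matrices have second largest eigenvalue $1-g$ with
$g=B^{-o(1)}$. Complete graphs are a special case. Label the edge ends at each vertex
$v$ by residues mod $d$ and set, similarly to \cite{HSW},
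\[
(S_v)_{ij}=d^{-1/2}\chi(i-j)+s_vd^{-1},\qquad s_v=\pm1,
\]
where $\chi$ is the Legendre symbol. This matrix is symmetric and orthogonal, with
trace $s_v$. The number of vertices is even, so every fixed $\nu$ can be realised.
If $\Pi_{\mc{V}}$ averages over the edge ends at each vertex, then
$\|T-\Pi_{\mc{V}}\|\leq3/d$, and $\Pi_{\mc{V}}F\Pi_{\mc{V}}$ is the normalised
adjacency matrix. Hence (A2) holds with $\gamma=g/(1+g)-3/d$. The choice $P=Q$, $L=0$
gives $\mc{L}'=\mc{L}$. The choice $P=0$, $L=cQ$ gives
$\mc{L}'=\mc{L}-2(B-\nu)/c$, which can have either sign.
\end{exa}

From now on we fix an admissible sequence and let the $\theta_e$ be independent and
uniform on $[0,2\pi)$. Assumption (A3) is not used before Section~\ref{s8}. An event
holds \emph{with overwhelming probability} if it fails with probability $O(B^{-A})$
for every $A$. We write $X\prec Y$, or $X=O_\prec(Y)$, if for every $\epsilon>0$ one
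has $|X|\leq B^\epsilon Y$ with overwhelming probability, uniformly in all indices.
Two known results will be needed.

\begin{theorem}[Matrix Freedman inequality \cite{Tropp}]\label{freed}
Let $\xi_i$ be hermitian $d\times d$ martingale differences with $\|\xi_i\|\leq r$.
The probability that there is a $j$ with $\|\sum_{i\leq j}\xi_i\|\geq u$ and
$\|\sum_{i\leq j}\E(\xi_i^2\mid\xi_1,\dots,\xi_{i-1})\|\leq v^2$ is at most
$2d\exp\bigl(-u^2/(2v^2+2ru/3)\bigr)$. The same holds for any larger filtration.
\end{theorem}

\begin{theorem}[\cite{KV}, see also \cite{For}]\label{jac}
Let $\nu\geq0$, and let $x_1<\dots<x_N$ in $(0,1)$ have a joint density proportional
to $\prod_jx_j^\nu(1-x_j)^\nu\prod_{i<j}(x_i-x_j)^2$. Then $(4N^2x_j)_j$ converges in
finite-dimensional distributions to $(\zeta_j^2)_j$ as $N\to\infty$.
\end{theorem}

\section{Opening and closing edges}\label{s3}
We cut some edges and regard their ends as scattering channels.

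\begin{defn}
For a set $\mc{O}$ of \emph{open} edges let $D=\sum_{e\in\mc{O}}D_e$ and
$V=J(1-D)$. We call $\mc{O}$ \emph{regular} if $S-V$ is invertible, and then set
\[
R:=(S-V)^{-1},\qquad\Psi:=RD,\qquad\Sigma:=DRD .
\]
\end{defn}

The columns of $\Psi$ are the scattering states at zero energy, and $\Sigma$ is the
scattering matrix. They only depend on the fluxes of the closed edges. If all edges
are open, then $\Sigma=S$.

\begin{lemma}\label{alg}
Let $\mc{O}$ be regular. Then
\begin{equation}\label{ward}
\Psi\Psi^*=1+VR+RV,\qquad S\Psi=\Psi\Sigma=D+V\Psi,\qquad
\Sigma^2=D,\qquad\tr\Sigma=2\nu .
\end{equation}
If $e\in\mc{O}$ and $\|\Sigma_{ee}\|<1$, then $\mc{O}'=\mc{O}\setminus\{e\}$ is
regular. With $A_e:=(J_e-\Sigma_{ee})^{-1}$, acting on the two ends of $e$, and
$M_e:=D'(1+\Sigma A_e)$, one has
\begin{equation}\label{step}
R'=R+RA_eR,\qquad\Psi'^*=M_e\Psi^*,\qquad M_e^*M_e=D+A_e\Sigma+\Sigma A_e .
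\end{equation}
\end{lemma}

\begin{proof}
Multiplying $(R^{-1}+V)^2=1$ by $R$ from both sides gives
\begin{equation}\label{ward0}
R(1-V^2)R=1+VR+RV ,
\end{equation}
and $1-V^2=D$. Since $VD=0$ and $SR=1+VR$, the first three identities follow.
Suppose that $w\in\ran Q_\pm$ and that $J_\mp w$ is supported on $\mc{O}$. Then
$(S-V)w=\pm Dw$, so $w=\pm\Psi w$ and $\Sigma Dw=\pm Dw$. Such $w$ form a space of
dimension at least $|\mc{O}|\pm\nu$, on which $D$ is injective. These two lower
bounds add up to the rank of $D$, hence $\tr\Sigma=2\nu$.

The formula for $R'=(R^{-1}-J_e)^{-1}$ is the resolvent identity, and it implies
the one for $\Psi'$. Finally, $(1+A_e\Sigma)D_e=A_eJ_e$, so that
$M_e^*M_e=(1+A_e\Sigma)D(1+\Sigma A_e)-A_e^2$.
\end{proof}

Let $\E_e$ denote the average over $\theta_e$. If all entries of $\Sigma$ are bounded
by $\Lambda\leq\frac14$, then $A_e=J_e+J_e\Sigma_{ee}J_e+O(\Lambda^2)$, and therefore
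\begin{equation}\label{EA}
A_e=J_e+O(\Lambda),\qquad
\E_eA_e=\diag(\Sigma_{\bar a\bar a})_{a\in e}+O(\Lambda^2)=O(\Lambda).
\end{equation}
By \eqref{ward}, $S$ commutes with $\Psi\Psi^*$ and $S\Psi\Psi^*=DR+V\Psi\Psi^*$.
Hence, if all entries of $R$ are bounded by $\Lambda$,
\begin{equation}\label{gram}
(Q_\pm\Psi\Psi^*Q_\pm)_{ab}=\tfrac12(\delta_{ab}\pm V_{ab})+O(\Lambda),\qquad
Q_+\Psi\Psi^*Q_-=0 .
\end{equation}

\section{The size of the scattering amplitudes}\label{s4}
We close the edges in a uniformly random order, independent of the fluxes. A
subscript $n$ refers to the stage at which $n$ edges are open; it is omitted within a
single step. In the step from $n$ to $n-1$ an open edge $e$ is chosen and its flux is
revealed, so the conditional expectation is $n^{-1}\sum_e\E_e$. We have
\[
\Sigma_{n-1}=D_{n-1}(\Sigma_n+\Theta_e)D_{n-1},\qquad\Theta_e:=\Sigma_nA_e\Sigma_n .
\]
Fix $0<\alpha<\delta$ and an integer $m\in[B^\alpha,B^\delta]$, and put
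$\Lambda=m^{-1/3}$. We stop at the first stage $n_*$ at which either $n_*=m$ or an
entry of $\Sigma$ exceeds $\Lambda$ in modulus. The following two lemmas refer to
stages $n\geq n_*$, and are uniform in $m$.

Let $\Pi_n$ project onto the vectors that are constant on the open edge ends and
vanish elsewhere. We set
\[
(T_n)_{ab}=|\Sigma_{ab}|^2,\qquad(T_n^c)_{ab}=\Sigma_{ab}\Sigma_{\bar a\bar b},\qquad
\mu_n=\|T_n-\Pi_n\|+\|T_n^c\|\leq2 .
\]

\begin{lemma}\label{mix}
Let $n_1=\lceil B\gamma^2(\log B)^{-6}\rceil$. With overwhelming probability,
$\mu_n\leq(\log B)^{-2}$ for $n_*\leq n\leq n_1$. In particular,
$\sum_n\mu_n^c/n=o(\log B)$ for every fixed $c>0$.
\end{lemma}

\begin{proof}
Both $T_n$ and $T_n^c$ are entrywise products $\mc{T}=\Sigma\circ\widetilde\Sigma$,
where the tilde is complex conjugation or $X\mapsto FXF$, respectively. In both
cases $\widetilde J_e=\overline{J_e}$. Before the rows and columns of $e$ are
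deleted, a step changes $\mc{T}$ by
\[
\xi_e=\Theta_e\circ\widetilde\Sigma+\Sigma\circ\widetilde\Theta_e
+\Theta_e\circ\widetilde\Theta_e .
\]
The first two terms are combinations, with bounded coefficients, of a bounded number
of matrices $X=\diag(u)U\diag(v)$. Here $U$ is $\Sigma$ or $\widetilde\Sigma$, and
$u,v$ are a column and a row of the other of these matrices at ends of $e$. Thus
$\|X\|\leq\Lambda^2$ and $XX^*\leq\Lambda^2\diag(|u|^2)$. The third term is a similar
combination of matrices $x_ey_e^T$, where $x_e$ and $y_e$ are entrywise products of
two such vectors. One has $\|x_e\|,\|y_e\|\leq\Lambda$, and by Schur's test the
matrices with columns $x_e$, or $y_e$, have norm at most one. It follows that
\[
\|\xi_e\|\leq C\Lambda^2,\qquad\Bigl\|\sum_e\E_e\xi_e^2\Bigr\|\leq C\Lambda^2,\qquad
\sum_e\E_e\xi_e=\mc{T}F\mc{T}+O(\Lambda).
\]
For the last relation, apply \eqref{EA} and $\|X\circ Y\|\leq\|X\|\|Y\|$ to the first
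two terms. For the third term use
$\E_e(A_e)_{ab}(\widetilde A_e)_{a'b'}=\delta_{aa'}\delta_{bb'}F_{ab}+O(\Lambda)$.
Theorem~\ref{freed} now gives, for $n_*\leq n\leq n'$ and in operator norm,
\begin{equation}\label{ric}
\mc{T}_n=D_n\Bigl[\mc{T}_{n'}+\sum_{n<j\leq n'}\frac1j\mc{T}_jF\mc{T}_j\Bigr]D_n
+O_\prec(\Lambda).
\end{equation}
As there are no loops or multiple edges and the conditions are local, $T_B^c$ is
diagonal, with norm at most $\Lambda^2$. Induction in \eqref{ric} yields
$\|T_n^c\|\prec\Lambda$.

For $n\geq n_1$ we compare $T_n$ with the deterministic matrix
\[
Y_n=T\bigl(1-(1-p_n)FT\bigr)^{-1},\qquad p_n=n/B=B^{-o(1)} .
\]
It is symmetric, its norm is at most $1/p_n$, and its rows have norm at most
$\Lambda/p_n$. If $Y$ is any symmetric matrix with these bounds and $G\in\{1,F\}$,
then
\begin{equation}\label{sample}
\|Y(D_n-p_n)GY\|\prec\Lambda .
\end{equation}
Indeed, if each edge is open independently with probability $p_n$, this follows from
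Theorem~\ref{freed}, and the event that exactly $n$ edges are open has probability at
least $1/(B+1)$. Since $Y_{n-1}-Y_n=B^{-1}Y_{n-1}FY_n$, \eqref{sample} shows that
$D_nY_nD_n$ also satisfies \eqref{ric} with $n'=B$. The differences
$\epsilon_n=\|T_n-D_nY_nD_n\|$ therefore obey
$\epsilon_n\leq O_\prec(\Lambda)+\sum_{j>n}(2\epsilon_j+\epsilon_j^2)/j$, and
Gronwall's inequality gives $\epsilon_n\prec\Lambda$ for $n\geq n_1$.

As $FT$ is a contraction, $\|(1-FT)x\|\leq2\|(1-uFT)x\|$ for $0\leq u\leq1$. Hence
$Y=Y_{n_1}(1-\Pi_B)$ has norm at most $2/\gamma$ by (A2). By \eqref{sample},
$\|D_{n_1}Y\|^2\leq4p_{n_1}\gamma^{-2}+O_\prec(\Lambda)$. Multiplication by
$D_n-\Pi_n$ from both sides turns $T_n$ into $T_n-\Pi_n$, and annihilates
$D_n\Pi_jD_n$ for all $j\geq n$. Thus $\|T_{n_1}-\Pi_{n_1}\|\leq3(\log B)^{-3}$.
Applying the same multiplication to \eqref{ric} with $n'=n_1$, we find
\[
\|T_n-\Pi_n\|\leq4(\log B)^{-3}+\sum_{n<j\leq n_1}\frac1j\|T_j-\Pi_j\|^2 .
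\]
By induction the left-hand side is at most $5(\log B)^{-3}$.
\end{proof}

\begin{lemma}\label{ipr}
For every open edge end $a$, $I_a:=\sum_b|\Sigma_{ab}|^4\prec1/m$.
\end{lemma}

\begin{proof}
Deleting columns decreases $I_a$. Its increment is therefore at most $r_e+q_e$, where
\[
r_e=4\re\,(\Sigma A_e\Sigma f)_a,\qquad
q_e=C\sum_b\bigl(|\Sigma_{ab}|^2|(\Theta_e)_{ab}|^2+|(\Theta_e)_{ab}|^4\bigr),
\]
and $f_b=|\Sigma_{ab}|^2\overline{\Sigma_{ab}}$. Since $\|f\|\leq\Lambda^2$, we have
$\sum_er_e^2\leq C\Lambda^6$ and, by \eqref{EA}, $|\sum_e\E_er_e|\leq C\Lambda^3$.
Moreover $q_e\leq C\Lambda^4$. From
\begin{equation}\label{qv}
\sum_e|(\Theta_e)_{ab}|^2\leq C\bigl(T_n(1+F)T_n\bigr)_{ab}\leq C\sqrt{I_aI_b}
\end{equation}
and $T_n=\Pi_n+(T_n-\Pi_n)$ we obtain
$\sum_eq_e\leq C(n^{-1}+\mu_nI_a+\Lambda^4)\leq C\Lambda^2$. By Theorem~\ref{freed}
the martingale part of the sum of the $r_e+q_e$ is $O_\prec(\Lambda^3)$. As
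$\Lambda^3=1/m$ and initially $I_a\leq B^{-2\delta}$,
\[
I_{a,n}\leq O_\prec(1/m)+C\sum_{j>n}\frac{\mu_j}{j}I_{a,j}.
\]
Gronwall's inequality and Lemma~\ref{mix} complete the proof.
\end{proof}

We can now remove the stopping rule.

\begin{prop}\label{local}
Let $0<\alpha<\delta$. With overwhelming probability, the set of open edges is
regular at all stages $n\geq B^\alpha$, and $\mu_n\leq(\log B)^{-2}$ for
$B^\alpha\leq n\leq B^\delta$. Moreover, for $n\geq B^\alpha$ and all $a,b\in\mc{A}$,
\begin{equation}\label{ll}
|(R_n)_{ab}|\prec n^{-1/2}+B^{-\delta/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau_n$ be the diagonal of $\Sigma_n$. For open $a,b$, the increments
$(\Theta_e)_{ab}$ are $O(\Lambda^2)$, and their conditional variances are
$O_\prec(1/(nm))$ by \eqref{qv} and Lemma~\ref{ipr}. Thus \eqref{EA} and
Theorem~\ref{freed} give
\begin{equation}\label{entry}
(\Sigma_n)_{ab}=\sum_{j>n}\frac1j\bigl(\Sigma_j\diag(F\tau_j)\Sigma_j\bigr)_{ab}
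+O_\prec(m^{-1/2}).
\end{equation}
For $a=b$ the summand is $j^{-1}(T_jF\tau_j)_a$. It is here that the index enters:
by \eqref{ward}, $\Pi_jF\tau_j$ equals $\nu/j$ on the open ends, and this contributes
only $O(1/m)$. By interpolation between $\ell^2$ and $\ell^\infty$, the norm of
$T_j-\Pi_j$ on $\ell^p$ is at most $2\mu_j^{2/p}$ for $p\geq2$. Hence
\[
\|\tau_n\|_{\ell^p}\leq B^{1/p}O_\prec(m^{-1/2})
+\sum_{j>n}\frac{2\mu_j^{2/p}}{j}\|\tau_j\|_{\ell^p}.
\]
Lemma~\ref{mix} and Gronwall's inequality yield
$\|\tau_n\|_{\ell^\infty}\prec B^{1/p}m^{-1/2}$ for every fixed $p$, and so
$\|\tau_n\|_{\ell^\infty}\prec m^{-1/2}$. Inserting this into \eqref{entry} shows
that all entries of $\Sigma_n$ are $O_\prec(m^{-1/2})$, including at $n=n_*$. This is
smaller than $\Lambda$, so $n_*=m$ with overwhelming probability. Letting $m$ vary
proves \eqref{ll} for open $a,b$, and the statement about $\mu_n$.

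Now let $n\leq B-2$, and let $e,f$ be the two edges closed last. By \eqref{step}, the
bound for $\Sigma_{n+2}$ implies \eqref{ll} for $a,b$ in $e$, $f$ or an open edge.
Given $\theta$ and the open set at stage $n$, the pair $(e,f)$ is uniformly
distributed among the pairs of closed edges. Hence the probability that \eqref{ll}
fails for some $a,b$ is larger by a factor of at most $B^2$. The cases $n\geq B-1$
are immediate.
\end{proof}

\section{Gaussian statistics of scattering states}\label{s5}
We wish to compare the rows of $Q_\pm\Psi$ with Gaussian vectors. Their moments form
tensors, which evolve linearly when edges are closed.

\begin{defn}
Fix $q\geq1$. Each factor of $(\C^{\mc{A}})^{\otimes q}$, called a \emph{slot}, is
declared to be \emph{plain} or \emph{conjugate} and is given a sign $\epsilon_i$. On
conjugate slots, matrices act through their complex conjugates. A deterministic
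tensor $\kappa$ is \emph{chiral} if $S$ acts on its $i$-th slot as $\epsilon_i$, for
all $i$. We set
\[
\kappa_n:=(\Psi_n^*)^{\otimes q}\kappa .
\]
If $\rho$ is a set of disjoint pairs, each consisting of a plain and a conjugate
slot, then $\kappa_n^\rho$ is obtained from $\kappa_n$ by taking the trace over every
pair in $\rho$.
\end{defn}

By Lemma~\ref{alg}, $\Sigma_n$ acts on the $i$-th slot of $\kappa_n$ as $\epsilon_i$,
and $\kappa_{n-1}=M_e^{\otimes q}\kappa_n$. The norms of generic moment tensors have
squares of order $n^{-q/2}$. The point of the next lemma is that its growth exponent
is smaller than $q/2$.

\begin{lemma}\label{growth}
Let $\kappa$ be chiral, $\epsilon>0$ and $B^\alpha\leq m\leq n_0\leq B^\delta$. Let
$\mc{G}$ be the event that $\max|(\Sigma_n)_{ab}|\leq n^{-1/4}$ and
$\mu_n\leq(\log B)^{-2}$ for $m\leq n\leq n_0$. Conditionally on the steps up to
stage $n_0$, and for large $B$,
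\[
\E\bigl(1_{\mc{G}}\|\kappa_m\|^2\bigr)\leq C_{q,\epsilon}\,n_0^{q/3+\epsilon}
\sum_\rho n_0^{-2|\rho|/3}\|\kappa_{n_0}^\rho\|^2 .
\]
\end{lemma}

\begin{proof}
For a pair $p$ of slots let $\Omega_p$ project onto the span of the
$\ev_a\otimes\ev_a$ if the slots are of different types, and onto the span of the
$\ev_a\otimes\ev_{\bar a}$ if they are of the same type. Let $\pi$ run over the sets
of disjoint pairs of slots not occurring in $\rho$, and put
$\Omega_\pi=\prod_{p\in\pi}\Omega_p$. With a large constant $K$ we define
\[
\Phi_{\rho,\pi}=\|\Omega_\pi\kappa_n^\rho\|^2,\qquad
\Phi_n=\sum_{\rho,\pi}K^{|\pi|}n^{-2|\rho|/3}\Phi_{\rho,\pi}.
\]
We consider a single step at which the conditions in $\mc{G}$ hold, write
$\Lambda=n^{-1/4}$, and drop the subscript $n$.

Between vectors with signs $\epsilon_i$ and $\epsilon_j$, the matrix $M_e^*M_e$ acts
as $1+(\epsilon_i+\epsilon_j)A_e$ by \eqref{step}. Hence the new $\kappa^\rho$ is
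obtained by applying $M_e$ to all remaining slots of
\[
w_e=\kappa^\rho+\sum_{\emptyset\neq\eta\subset\rho}u_{e,\eta},
\]
where $u_{e,\eta}$ arises from $\kappa^{\rho\setminus\eta}$ by contracting each pair
in $\eta$ with $(\epsilon_i+\epsilon_j)A_e$. For $p\in\pi$ put
$G_e=\Omega_p[(1+\Sigma A_e)^{\otimes2}-1]$. Omitting the projector $D'$ in the slots
of $\pi$ can only increase the norm. Thus the new $\Phi_{\rho,\pi}$ is at most
$\langle w_e,(\Omega_\pi+\mc{X}_e)w_e\rangle$, where
\begin{equation}\label{expand}
\Omega_\pi+\mc{X}_e=\bigotimes_{p\in\pi}\bigl(\Omega_p+G_e+G_e^*+G_e^*G_e\bigr)
\otimes\bigotimes_{i\ \mathrm{unpaired}}\bigl(1+2\epsilon_iA_e\bigr).
\end{equation}
We have $\|\Omega_p(\Sigma D_e\otimes1)\|\leq2\Lambda$ and
$\sum_e\Sigma D_e\Sigma=D$, and likewise in the second slot. Therefore, for all
values of the fluxes,
\begin{equation}\label{rowcol}
\sum_eG_e^*G_e\leq C\Lambda^2,\qquad\sum_eG_eG_e^*\leq C,\qquad\sum_eA_e^2\leq C,
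\qquad\sum_e\mc{X}_e\mc{X}_e^*\leq C .
\end{equation}
We expand \eqref{expand} and estimate
$\sum_e\E_e\langle\kappa^\rho,\mc{X}_e\kappa^\rho\rangle$. The factors $G_e$,
$G_e^*$, $G_e^*G_e$ and $2\epsilon_iA_e$ will be called increments.

(a) Consider a term with at least two increments, one of which belongs to a pair. By
\eqref{rowcol} and the inequality
\[
\Bigl\|\sum_eX_e\otimes Y_e\Bigr\|^2\leq
\Bigl\|\sum_eX_e^*X_e\Bigr\|\,\Bigl\|\sum_eY_eY_e^*\Bigr\| ,
\]
or its adjoint, it contributes $O(\Lambda)\|\kappa^\rho\|^2$. So does a single
increment $G_e^*G_e$.

(b) Consider a term whose increments all belong to unpaired slots, forming a set $I$.
The sum over $e$ is block diagonal, so replacing $A_e$ by $J_e$ causes an error
$O(\Lambda)\|\kappa^\rho\|^2$. A product of matrix elements of $J_e$ has non-zero
mean only if it contains both $\ue^{\ui\theta_e}$ and $\ue^{-\ui\theta_e}$. Hence
$\sum_e\E_eJ_e^{\otimes I}$ is a contraction that acts only on basis vectors in the
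range of some $\Omega_p$ with $p\subset I$, and maps them to such vectors. Its
contribution is at most $C\sum_{p\subset I}\Phi_{\rho,\pi\cup\{p\}}$.

(c) There remain the single increments $G_e$ and $G_e^*$. By \eqref{EA},
\[
\sum_e\E_eG_e=\Omega_p(\Sigma\otimes\Sigma)\sum_e\E_e(J_e\otimes J_e)+O(\Lambda).
\]
The main term vanishes on $\ker\Omega_p$. On $\ran\Omega_p$ its matrix is $T_nF$ for
slots of different types, and $T_n^cF$ or its conjugate otherwise. The part $\Pi_n$
of $T_nF$ produces the trace over $p$. The contribution is thus at most
$2\mu_n\Phi_{\rho,\pi}+n^{-1}\|\kappa^{\rho\cup\{p\}}\|^2+O(\Lambda)\|\kappa^\rho\|^2$,
the second term being present only for slots of different types.

(d) Finally we include the $u_{e,\eta}$. One has
$\sum_e\|u_{e,\eta}\|^2\leq C\|\kappa^{\rho\setminus\eta}\|^2$. The Cauchy--Schwarz
inequality, and \eqref{EA} in the case $|\eta|=1$, give
\[
\Bigl\|\sum_e\E_eu_{e,\eta}\Bigr\|\leq c_\eta\|\kappa^{\rho\setminus\eta}\|,\qquad
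c_\eta=\begin{cases}C\sqrt n\,\Lambda,&|\eta|=1,\\ C\sqrt n,&|\eta|\geq2.\end{cases}
\]
By \eqref{rowcol}, all terms containing some $u_{e,\eta}$ add up to at most
\[
C\sum_\eta\Bigl(\|\kappa^{\rho\setminus\eta}\|^2
+(1+c_\eta)\|\kappa^\rho\|\,\|\kappa^{\rho\setminus\eta}\|\Bigr).
\]

We now multiply by the weights and sum over $\rho$ and $\pi$. The main terms of (b)
give at most $(C/K)\Phi_n$, with $C$ independent of $K$. All other terms give
$o(1)\Phi_n$. In (c) this uses $n^{-1}n^{2/3}\to0$, and in (d) it uses
$c_\eta n^{-|\eta|/3}\to0$. The weights themselves grow by a factor of at most
$1+q/(3n)+O(n^{-2})$. For large $K$ the conditional expectation of $\Phi_{n-1}$ is
therefore at most $(1+(q/3+\epsilon)/n)\Phi_n$. Iterating this, and using
$\|\kappa_m\|^2\leq\Phi_m$, proves the lemma.
\end{proof}

We apply the lemma to two kinds of chiral tensors. Let $g$ be a complex Gaussian
vector in $\C^{\mc{A}}$ with covariance $(2B)^{-1}$ times the identity. A
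\emph{moment tensor} is
\begin{equation}\label{mom}
\kappa=\frac1{2B}\sum_{a\in\mc{A}}\bigotimes_{i=1}^qQ_{\epsilon_i}\ev_a
-\E\bigotimes_{i=1}^qQ_{\epsilon_i}g ,
\end{equation}
with the vectors in conjugate slots conjugated. For a deterministic sequence of
matrices $X$ of bounded norm we also consider the tensors, with $q=2$,
\begin{equation}\label{obs}
\kappa=\frac1{2B}Q_\pm(X-X_\pm)Q_\pm,\qquad X_\pm:=\frac{\tr Q_\pm X}{\tr Q_\pm},
\end{equation}
for which $\kappa_n=\Psi_n^*\kappa\Psi_n$.

\begin{prop}\label{gauss}
Fix finitely many sequences $X$ as above. There are integers $m\to\infty$ with
$m=B^{o(1)}$ such that, for every fixed $q$, the following holds with probability
tending to one. The open set at stage $m$ is regular, all entries of $R_m$ are
bounded by $m^{-1/3}$, and $\|\kappa_m\|\leq B^{-\delta/(20q)}$ for all tensors
\eqref{mom} and \eqref{obs} of order $q$.
\end{prop}

\begin{proof}
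By a diagonal argument it suffices to treat $m=\lceil B^\alpha\rceil$ for every
fixed $\alpha<\delta/q$. Let $n_0=\lceil B^{\delta/q}\rceil$, or
$n_0=\lfloor B^\delta\rfloor$ if $q=1$. By Proposition~\ref{local} we may assume that
$\mc{G}$ holds, and that \eqref{gram} holds at all stages $n\geq n_0$ with
$\Lambda=B^{\epsilon'}n_0^{-1/2}$, where $\epsilon'>0$ is arbitrarily small. We claim
that on this event, in expectation,
\begin{equation}\label{init}
\sum_\rho n_0^{-2|\rho|/3}\|\kappa_{n_0}^\rho\|^2\leq
CB^{C\epsilon'}n_0^{-q/3-1/6}.
\end{equation}
Lemma~\ref{growth} with $\epsilon=1/24$ then bounds the mean of $\|\kappa_m\|^2$ on
this event by $n_0^{-1/9}$, and Markov's inequality concludes the proof.

For \eqref{mom}, expand the Gaussian term by Wick's rule. Every term of
$\kappa_{n_0}$ is then an average of $\bigotimes_i\Psi^*Q_{\epsilon_i}\ev_{a_i}$,
where the $a_i$ are equal within certain groups of slots, and are otherwise
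independent and uniform. By \eqref{gram}, the inner products of the vectors
$\Psi^*Q_\pm\ev_a$ are bounded, and are $O(\Lambda)$ for ends of different edges. In
$\|\kappa_{n_0}^\rho\|^2$ each untraced slot produces an inner product with
independent indices. Hence
\[
\|\kappa_{n_0}^\rho\|^2\leq C\bigl(\Lambda^{q-2|\rho|}+B^{-1}\bigr).
\]
This suffices for \eqref{init} when $2|\rho|\leq q-1$. If $2|\rho|=q$, then
$\kappa_{n_0}^\rho$ is a number, which vanishes unless the signs agree within each
pair. In that case the first term of \eqref{mom} and the Wick term with pairing
$\rho$ are both $2^{-q/2}+O(\Lambda)$, and cancel. All other Wick terms are
$O(\Lambda)$. This proves \eqref{init}.

For \eqref{obs}, the Hilbert--Schmidt norm of $\kappa_n$ is at most
$C\|\Psi\Psi^*\|_2/B\leq C\Lambda$ for $n\geq n_0$, and its trace norm is at most
$C\tr(\Psi\Psi^*)/B\leq C$. We have $\tr\kappa_B=0$, and a step changes the trace by
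$\pm2\tr A_e\kappa_n$. By \eqref{EA} this increment has conditional mean
$O(\Lambda/n)$ and conditional second moment $O(\Lambda^2/n)$. Stopping when an entry
of $R$ exceeds $\Lambda$, we find that $\tr\kappa_{n_0}$ is $O(\Lambda\log B)$ in
$L^2$. This again gives \eqref{init}.
\end{proof}

In the remainder of the paper $m$ is as in Proposition~\ref{gauss},
$\Lambda=m^{-1/3}$, and $D,R,\Psi$ refer to stage $m$. The open set $\mc{O}$ is a
uniformly random set of $m$ edges, independent of $\theta$. Fix $s\geq1$, and let
$a_1,\dots,a_s$ be independent, uniformly random edge ends. Let $\bs$ be the
$s\times2B$ matrix with rows $\sqrt{2B}\,\ev_{a_i}^T$, and let $\bg$ be an
$s\times2B$ matrix of independent standard complex Gaussians. Both are independent
of $\theta$ and $\mc{O}$.

\begin{cor}\label{poly}
Let $f$ be a polynomial of fixed degree in the entries of
$(2B)^{-1/2}\bs Q_\pm\Psi$ and their conjugates. Its coefficients may depend on
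$\theta$ and $\mc{O}$; assume that they are bounded by a fixed power of $m$ with
probability tending to one. If $\bs$ is replaced by $\bg$, then the expectation of
$f$ given $\theta$ and $\mc{O}$ changes by $o(1)$ in probability.
\end{cor}

\begin{proof}
There are $B^{o(1)}$ monomials, and their expectations factorise over the rows. Each
factor differs from its Gaussian counterpart by an entry of some $\kappa_m$ of type
\eqref{mom}. The Gaussian moments are bounded, because $\tr\Psi\Psi^*=O(B)$.
\end{proof}

\section{Zero modes}\label{s6}
Vectors that are almost annihilated by $H$ are close to scattering states. All
choices of vectors below are measurable functions of $\theta$.

\begin{lemma}\label{que}
Let $w\in\ran Q_\pm$ be a unit vector such that $B\|Hw\|$ is bounded in probability.
Then, with probability tending to one,
\begin{equation}\label{rep}
w=Q_\pm\Psi x+o(1),\qquad x=JDw,\qquad\|x\|\leq m/\sqrt B ,
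\end{equation}
without error term if $Hw=0$. If $w'\in\ran Q_\pm$ is a second such vector and $X$ is
a deterministic matrix of bounded norm, then in probability
\begin{equation}\label{qe}
\langle w,Xw'\rangle=X_\pm\langle w,w'\rangle+o(1).
\end{equation}
\end{lemma}

\begin{proof}
As $H=R^{-1}-JD$, we have $w=\Psi JDw+RHw$, and $\|R\|\leq\|R\|_2\leq2B\Lambda$.
Since $\mc{O}$ is independent of $w$, $\E\|Dw\|^2=m/B$. This proves \eqref{rep}.
With $\kappa$ from \eqref{obs},
$\langle w,(X-X_\pm)w'\rangle=2B\langle x,\kappa_mx'\rangle+o(1)$, and the first term
is at most $2m^2\|\kappa_m\|$.
\end{proof}

\begin{prop}\label{zero}
If $B$ is large, then almost surely $\dim\mc{N}_\pm=\max(\pm\nu,0)$.
\end{prop}

\begin{proof}
The matrix $H$ is real analytic in $\theta$, so it has maximal rank on an open set of
full measure. On this set $\dim\mc{N}_\pm$ are constant. Suppose that, along a
subsequence, both are positive, and choose unit vectors $u\in\mc{N}_+$ and
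$v\in\mc{N}_-$. Because the rank is locally constant, $u$ extends to a smooth family
of vectors in $\ker H$. Differentiating $Hu=0$ gives
$\langle v,(\partial J/\partial\theta_e)u\rangle=0$. Since $Ju=u$ and $Jv=-v$, the
modulus of this expression is $2|u_a||v_a|$ for $a\in e$. Thus $u_av_a=0$ for all
$a$.

On the other hand, by \eqref{rep}, Corollary~\ref{poly} applies to
$|\bs u|^2|\bs v|^2$ with $s=1$. Its conditional expectation tends to
$\E|\bg u|^2|\bg v|^2=1$, a contradiction. Hence one of $\mc{N}_\pm$ is trivial, and
the index theorem determines the other.
\end{proof}

\section{The zero-energy scattering matrix and the hard edge}\label{s7}
Replacing $(S,J)$ by $(-S,-J)$ changes the sign of $\nu$, but preserves (A1), (A2),
the law of $J$ and the angles $\phi_j$. In this section we therefore assume that
$\nu\geq0$, so that $\mc{N}_-=\{0\}$. Let $P_0$ project onto $\ker H=\mc{N}_+$, and
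let the columns of $U$ be an orthonormal basis of this space. We define
\[
X_{ij}:=4(J_+H^{-1}J_-)_{a_ia_j}\quad(1\leq i,j\leq s),\qquad Z:=\bs U,
\]
as well as
\[
\mathsf{X}:=\frac2BQ_+H^{-1}Q_-,\qquad\sigma_j:=\frac1B\cot\frac{\phi_j}2,\qquad
h:=\Bigl(\sum_j\sigma_j^2\Bigr)^{1/2}.
\]
By \eqref{Hinv}, the non-zero $\sigma_j$ are the singular values of both $\mathsf{X}$
and $2B^{-1}J_+H^{-1}J_-$. We first need an a priori bound.

\begin{lemma}\label{tail}
For every $a\in\mc{A}$ and $t>0$, $\Pb\bigl(|(J_+H^{-1}J_-)_{aa}|>t\bigr)\leq C/t$.
\end{lemma}

\begin{proof}
Let $a\in e$ and $r<1$. Apply \eqref{ward0} with $V=rJ(1-D_e)$. As $1-V^2\geq D_e$,
the $2\times2$ matrix $N=((S-V)^{-1})_{ee}$ is a hermitian contraction. It does not
depend on $\theta_e$, and $((S-rJ)^{-1})_{ee}=(1-rNJ_e)^{-1}N$. Write $N=c+bN_0$,
where $N_0$ is hermitian, unitary and traceless, $b\geq0$ and $|c|+b\leq1$. Define
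$\chi\in[0,\pi]$ by $\cos\chi=\frac12\tr N_0J_e$. In an eigenbasis of $J_e$ the
off-diagonal entry of $(1-rNJ_e)^{-1}N$ has modulus
\[
\frac{b\sin\chi}{1-2rb\cos\chi+r^2b^2-r^2c^2}\leq\frac1{2r}\cot\frac\chi2 ,
\]
because $r|c|\leq1-rb$. As $\theta_e$ is uniform, $\Pb(\chi<\epsilon)\leq\epsilon/\pi$.
Finally, $J_+(S-rJ)^{-1}J_-\to J_+H^{-1}J_-$ as $r\to1$, by Lemma~\ref{two}.
\end{proof}

\begin{lemma}\label{comp}
The random variables $h$ are tight. Let $\sigma=\diag(\sigma_j)$, and let
$G,G',Z'$ be independent standard complex Gaussian matrices with $s$ rows,
independent of $\theta$. For every bounded Lipschitz function $f$,
\[
\E f(X,Z)-\E f(G\sigma G'^*,Z')\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
From $HH^{-1}=1-P_0$ we get $H^{-1}=R(1-P_0)+RJDH^{-1}$. We insert the adjoint of
this identity into its right-hand side and use $RJDP_0=P_0$. The result is
\begin{equation}\label{dec}
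H^{-1}=\Psi\mathsf{K}\Psi^*+R-RP_0-P_0R,\qquad\mathsf{K}=D(J+JH^{-1}J)D .
\end{equation}
With probability tending to one,
\begin{equation}\label{K}
\|\mathsf{K}\|\leq m^4(1+h).
\end{equation}
Indeed, $\|J_\pm H^{-1}J_\pm\|\leq\frac12$ by Lemma~\ref{two}. By Lemma~\ref{tail}
and a union bound, the blocks of $J_+H^{-1}J_-$ belonging to single open edges are
$O(m^2)$. The blocks belonging to pairs of distinct open edges have a total squared
Hilbert--Schmidt norm whose mean over $\mc{O}$ is at most $m^2h^2$.

Put $\mathsf{Y}=2B^{-1}Q_+\Psi\mathsf{K}\Psi^*Q_-$. As $\|R\|_2\leq2B\Lambda$,
\eqref{dec} gives $\|\mathsf{X}-\mathsf{Y}\|_2\leq12\Lambda$. We also claim that
\begin{equation}\label{XY}
X=\bs\mathsf{Y}\bs^*+o(1)\quad\text{in probability}.
\end{equation}
The $a_i$ belong to closed edges with probability tending to one, and for such ends
the rows of $J_\pm\Psi$ and $Q_\pm\Psi$ coincide by \eqref{ward}. The entries of
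$J_+RJ_-$ are at most $\Lambda$, and $P_0J_-=0$. By the Cauchy--Schwarz inequality
the conditional mean of $|(P_0RJ_-)_{a_ia_j}|$ is at most
$\nu\|R\|/(2B)\leq\nu\Lambda$, also when $i=j$. This proves \eqref{XY}.

By \eqref{K} and \eqref{rep}, Corollary~\ref{poly} applies to polynomials in
$\bs\mathsf{Y}\bs^*/(1+h)$ and $Z$. After $\bs$ has been replaced by $\bg$, we may
replace $\mathsf{Y}$ by $\mathsf{X}$. The left singular vectors of $\mathsf{X}$, its
right singular vectors and the columns of $U$ form an orthonormal system, so that
$(\bg\mathsf{X}\bg^*,\bg U)$ has the law of $(G\sigma G'^*,Z')$. Hence, given $\theta$
and $\mc{O}$, the mixed moments of
\begin{equation}\label{pairs}
\Bigl(\frac{\bs\mathsf{Y}\bs^*}{1+h},Z\Bigr)\qquad\text{and}\qquad
\Bigl(\frac{G\sigma G'^*}{1+h},Z'\Bigr)
\end{equation}
differ by $o(1)$ in probability.

An entry of $G\sigma G'^*$ has second absolute moment $h^2$ and fourth absolute
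moment at most $4h^4$. By the Paley--Zygmund inequality, when $h\geq1$, the
conditional probability of $|(\bs\mathsf{Y}\bs^*)_{11}|\geq h/2$ is at least some
$c>0$, apart from an event of probability $o(1)$. With \eqref{XY} and
Lemma~\ref{tail} we obtain, for $t\geq1$,
\[
c\,\Pb(h>t)\leq\Pb(|X_{11}|>t/4)+o(1)\leq C/t+o(1).
\]
So $h$ is tight. The laws on the right of \eqref{pairs} have uniformly exponential
tails. They are thus precompact, and their limits are determined by their moments.
The method of moments, applied along subsequences, finishes the proof.
\end{proof}

The matrices $X$ and $Z$ describe the scattering at zero energy when only the sampled
edges are open. Let $s>\nu$, and assume that these edges are distinct. Consider the
$w\in\ran Q_+$ for which $J_-w$ is supported on the sampled edges, and let
$W\subset\C^s\oplus\C^s$ be the space of the vectors
\begin{equation}\label{W}
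\sqrt2\,\bigl((J_+w)_{a_i},(J_-w)_{a_i}\bigr)_{i\leq s}
=\tfrac1{\sqrt2}\bigl(w_{a_i}+J_{a_i\bar a_i}w_{\bar a_i},\,
w_{a_i}-J_{a_i\bar a_i}w_{\bar a_i}\bigr)_{i\leq s}.
\end{equation}
If the set of sampled edges is regular, the proof of Lemma~\ref{alg} shows that $W$
is the eigenspace for the eigenvalue $1$ of its scattering matrix, written in an
eigenbasis of $J$. For $w\in\ran Q_+$ one has $Hw=2J_-w$, and $J_-$ maps $\ran Q_+$
onto $\ran J_-$ because $\mc{N}_-=\{0\}$. Therefore
\begin{equation}\label{graph}
W=\{(Xc+Z\omega,\,c);\ c\in\C^s,\ \omega\in\C^\nu\}.
\end{equation}

\begin{prop}\label{grass}
As $B\to\infty$, the law of $W$ tends to the unitarily invariant probability measure
on the Grassmannian of subspaces of dimension $s+\nu$ in $\C^{2s}$.
\end{prop}

\begin{proof}
By Lemma~\ref{comp} the pairs $(X,Z)$ are tight. In any limit along a subsequence,
$Z$ is Gaussian, hence of rank $\nu$, and the law is invariant under
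$(X,Z)\mapsto(uXu'^*,uZ)$ for $u,u'\in\mathrm{U}(s)$. The space \eqref{graph} depends
continuously on $(X,Z)$ where $Z$ has rank $\nu$. Thus $W$ converges along the
subsequence, and its limit law is invariant under
$\mathrm{U}(s)\times\mathrm{U}(s)$.

The set of vectors $w$ entering \eqref{W} does not depend on the fluxes of the
sampled edges. Shifting the flux of the first sampled edge preserves the law of $W$.
By \eqref{W} it acts on $W$ as $\exp(\ui t\,vv^*)$, where
$v=(\ev_1,-\ev_1)/\sqrt2\in\C^s\oplus\C^s$.

The stabiliser of the limit law is a closed subgroup of $\mathrm{U}(2s)$. Its Lie
algebra contains $\mathfrak{u}(s)\oplus\mathfrak{u}(s)$ and $\ui vv^*$, and the
latter has a non-zero off-diagonal block. The off-diagonal blocks form an irreducible
real representation of $\mathrm{U}(s)\times\mathrm{U}(s)$. Hence the stabiliser is
all of $\mathrm{U}(2s)$.
\end{proof}

\begin{theorem}\label{angles}
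For any index $\nu$, the sequence $(B\phi_j)_{j\geq1}$ converges in
finite-dimensional distributions to $(\zeta_j)_{j\geq1}$.
\end{theorem}

\begin{proof}
Let $t_1\geq\dots\geq t_{s-\nu}$ be the singular values of $X^*$ restricted to
$(\ran Z)^\perp$. By \eqref{graph},
$W^\perp=\{(y,-X^*y);\ y\perp\ran Z\}$. The projector onto $\C^s\oplus\{0\}$,
compressed to $W^\perp$, therefore has the eigenvalues $x_j=1/(1+t_j^2)$. If $W$ is
uniformly distributed, these are the eigenvalues of $Y_1(Y_1+Y_2)^{-1}$ for
independent complex Wishart matrices of size $s-\nu$ with $s$ degrees of freedom.
Their density is that of Theorem~\ref{jac} with $N=s-\nu$, see \cite{For}. So, letting
first $B\to\infty$ and then $s\to\infty$, Proposition~\ref{grass} gives
$(t_j/s)_j\to(2/\zeta_j)_j$ in distribution.

By Lemma~\ref{comp}, the $t_j$ have the same limit law for $B\to\infty$ as the
singular values of $G_0\sigma G'^*$, where $G_0$ is a standard Gaussian matrix with
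$s-\nu$ rows. For a fixed matrix $M$ and a standard complex Gaussian matrix $G$ with
$r$ rows one has
\[
\E\bigl\|M^*(G^*G/r-1)M\bigr\|_2^2=\|M\|_2^4/r .
\]
We apply this twice and use Weyl's inequality. The squared singular values of
$G_0\sigma G'^*/s$ thus differ from the $\sigma_j^2$ by an amount that tends to zero
in probability as $s\to\infty$. This is uniform in $B$, because $h$ is tight. It
follows that $(\sigma_j)_j\to(2/\zeta_j)_j$, which is the claim.
\end{proof}

\section{The index and the low-lying spectrum}\label{s8}
It remains to incorporate the edge lengths and the Robin part of the vertex
conditions. We use a secular equation that is a perturbation of $H$.

\begin{lemma}\label{sec}
There is a matrix function $\mc{M}(k)$, holomorphic in a disc about $k=0$ whose
radius does not depend on $B$, with the following properties. For $k\neq0$,
$\dim\ker\mc{M}(k)$ is the multiplicity of $k^2$ as an eigenvalue of $-\Delta$, and
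\[
\mc{M}(k)=H+k\mathsf{A}+O(k^2),\qquad
\mathsf{A}=J_+\fl\,Q_++J_-(\fl-2L^{-1})Q_- ,
\]
uniformly in $B$ and $\theta$.
\end{lemma}

\begin{proof}
Let $\mathsf{t}=\tan(k\fl/2)$. Gauge away the flux on an edge, and split a solution
of $-\nabla^2f=k^2f$ into its even and odd parts about the midpoint. This shows that
$(x,y)$ are the boundary data of a solution, which is then unique, if and only if
\begin{equation}\label{edge}
J_+y=k\mathsf{t}J_+x,\qquad J_-x=-k^{-1}\mathsf{t}J_-y .
\end{equation}
For $k\neq0$ the pairs satisfying \eqref{vc2} are parametrised by $\xi\in\C^{\mc{A}}$
through $x=Q_+\xi-kL^{-1}\xi$ and $y=kQ_-\xi$. Since $H=2J_-Q_+-2J_+Q_-$, the
equations \eqref{edge} are the two components of $\mc{M}(k)\xi=0$, where
\[
\mc{M}(k)=H+2J_+\mathsf{t}(Q_+-kL^{-1})+2J_-(\mathsf{t}-kL^{-1})Q_- .
\]
The expansion follows from (A3).
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm}
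Consider an admissible sequence of quantum graphs with index
$\nu=\frac12\tr\mathfrak{S}_0$, and with independent, uniformly distributed fluxes.
Then the following holds as $B\to\infty$.
\begin{enumerate}
\item Let $\lambda_1,\lambda_2,\dots$ be the non-zero eigenvalues of $-\Delta$,
repeated according to multiplicity and ordered by modulus. Then
$(\mc{L}\mc{L}'\lambda_j)_{j\geq1}$ converges in finite-dimensional distributions to
the points $(\zeta_j^2)_{j\geq1}$ of the Bessel process \eqref{bessel} of order
$|\nu|$.
\item With probability tending to one, $\dim\ker\Delta=\max(\nu,0)$.
\item If $\nu>0$ and $f_1,\dots,f_\nu$ is an orthonormal basis of $\ker\Delta$, then
the empirical distribution of $\sqrt{\mc{L}}\,(f_1,\dots,f_\nu)$ over the edge ends
converges weakly, in probability, to the standard Gaussian measure on $\C^\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to subsequences we may assume that $\mc{L}/B\to\ell$ and
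$\mc{L}'/B\to\ell'$, where $\ell\ell'\neq0$ by (A3). By (A1),
$\tr Q_\pm\fl=\mc{L}+o(B)$, and $Q_-L^{-1}=L^{-1}$. In the notation of \eqref{obs}
this means
\begin{equation}\label{means}
\fl_+\to\ell,\qquad(\fl-2L^{-1})_-\to\ell' .
\end{equation}

(1) Let $\mathsf{P}_K$ project onto the sum of $\ker H$ and the first $K$ planes of
Lemma~\ref{two}. It commutes with $S$ and $J$, and $B\|H\mathsf{P}_K\|$ is bounded in
probability by Theorem~\ref{angles}. As $J_\pm-Q_\pm=\mp H/2$, Lemma~\ref{que} and
\eqref{means} give, for every $K$,
\begin{equation}\label{A0}
\|\mathsf{P}_K(\mathsf{A}-\mathsf{A}_0)\mathsf{P}_K\|\to0\quad\text{in probability},
\qquad\mathsf{A}_0:=\ell Q_++\ell'Q_- .
\end{equation}
By Skorokhod's theorem we may assume that \eqref{A0} and $B\phi_j\to\zeta_j$ hold
almost surely, for all $K$ and $j$.

We compare $B\mc{M}(z/B)$ with $\mc{M}_0(z)=BH+z\mathsf{A}_0$. The latter respects
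the decomposition of Lemma~\ref{two}. On $\mc{N}_+$ and $\mc{N}_-$ it equals $z\ell$
and $z\ell'$, and on the $j$-th plane it converges to
\[
\begin{pmatrix}z\ell&-\zeta_j\\-\zeta_j&z\ell'\end{pmatrix}.
\]
Thus, by Proposition~\ref{zero}, $\det\mc{M}_0$ has a zero of order $|\nu|$ at $z=0$,
and its other zeros in any bounded set are simple and tend to the solutions of
$z^2\ell\ell'=\zeta_j^2$.

Fix a circle that avoids $0$ and these solutions. On it, $\mc{M}_0^{-1}$ is bounded
uniformly for large $B$, and $\|\mc{M}_0^{-1}(1-\mathsf{P}_K)\|\leq2/\zeta_{K+1}$ if
$K$, and then $B$, are large. The difference $\mathsf{N}=B\mc{M}(z/B)-\mc{M}_0(z)$ is
bounded, and $\mathsf{P}_K\mathsf{N}\mathsf{P}_K\to0$ by \eqref{A0}. Hence
\[
\|(\mc{M}_0^{-1}\mathsf{N})^2\|\leq C/\zeta_{K+1}+o(1)<1 .
\]
Consequently $\mc{M}_0+t\mathsf{N}$ is invertible on the circle for $0\leq t\leq1$.
By the argument principle, $\det\mc{M}(z/B)$ and $\det\mc{M}_0(z)$ have equally many
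zeros inside it.

The order of a zero of $\det\mc{M}$ is at least the dimension of the kernel. As
$\mc{M}(0)=H$, the $|\nu|$ zeros near $z=0$ therefore all lie exactly at $0$. The
other zeros in a bounded set are simple, and by Lemma~\ref{sec} they correspond, in
pairs $\pm z$, to simple eigenvalues $\lambda=z^2/B^2$. These are real, and
$\mc{L}\mc{L}'\lambda_j\to\zeta_j^2$.

(2) At $k=0$ the equations \eqref{edge} become $J_+y=0$ and
$J_-x=-\frac12\fl J_-y$. Together with \eqref{vc2} they imply $y\in\mc{N}_-$ and
\[
\langle y,L^{-1}y\rangle=-\langle y,x\rangle=\tfrac12\langle y,\fl y\rangle .
\]
By Proposition~\ref{zero}, \eqref{qe} and \eqref{means}, the form
$\langle y,(\fl-2L^{-1})y\rangle$ equals $(\ell'+o(1))\|y\|^2$ on $\mc{N}_-$. So, with
probability tending to one, every zero mode has $y=0$. The remaining conditions say
that $x\in\mc{N}_+$, and Proposition~\ref{zero} applies.

(3) Zero modes with boundary values $u,u'\in\mc{N}_+$ have the inner product
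$\frac12\langle u,\fl u'\rangle$. By \eqref{qe} and \eqref{means}, the boundary values
of $\sqrt{\mc{L}}\,(f_1,\dots,f_\nu)$ are therefore the rows of
$\sqrt{2B}\,U(1+o(1))$, where the columns of $U$ are an orthonormal basis of
$\mc{N}_+$ and $o(1)$ is a $\nu\times\nu$ matrix. By \eqref{rep} and
Corollary~\ref{poly}, the empirical moments of the rows of $\sqrt{2B}\,U$ converge in
probability to those of the standard Gaussian measure.
\end{proof}

The distribution of $\zeta_1^2$ was computed by Forrester and Hughes \cite{FH}. It
yields an explicit law for the spectral gap.

\begin{cor}
In the situation of Theorem~\ref{thm}, for every $t>0$,
\[
\lim_{B\to\infty}\Pb\bigl(\mc{L}\mc{L}'\lambda_1>t\bigr)
=\ue^{-t/4}\det\bigl(\mathrm{I}_{i-j}(\sqrt t)\bigr)_{i,j=1}^{|\nu|},
\]
where $\mathrm{I}_n$ is the modified Bessel function and an empty determinant is one.
\end{cor}

\begin{rem}
The average over the fluxes can be replaced by an average over the strength of a
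single magnetic field. If $\theta=b\,\theta^0$ and the components of $\theta^0$ are
rationally independent, then by Weyl's equidistribution theorem averages over
$b\in[0,b_0]$ of bounded, almost everywhere continuous functions of $\theta$ tend to
their expectations as $b_0\to\infty$. In this form Theorem~\ref{thm} is a statement
about deterministic families of operators.
\end{rem}

\end{document}
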